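\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pair}[2]{\langle #1^\vee, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
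\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deformations of spherical varieties]{Non-equivariant deformations\\ of spherical varieties via multicones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli theory of Alexeev and Brion governs those deformations of an affine spherical variety that preserve the group action. In this paper we study all deformations. We prove that the second cotangent cohomology $T^2$ vanishes for every factorial affine spherical variety and for the Cox ring of every spherical variety, so that these algebras are unobstructed. We also give explicit generators of $T^1$. They are attached to spherical roots but need not be invariant. As an application, we show that all infinitesimal deformations of such an algebra are complete intersections in one formal family. As another application, we prove that a $\QQ$-factorial spherical variety that is smooth in codimension two is unobstructed whenever it is affine or Fano. In the Fano case all its deformations come from the Cox ring.
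\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

A normal variety with an action of a connected reductive group is \textit{spherical} if a Borel subgroup has an open orbit in it. Factorial affine spherical varieties play the role that affine spaces play in toric geometry: by results of Brion~\cite{Br07} and Gagliardi~\cite{Ga14}, the spectrum of the Cox ring of a spherical variety is of this kind. Unlike affine spaces, they are usually singular and are rarely complete intersections.

The deformations of an algebra $R$ are controlled by its cotangent cohomology modules. The module $T^1(R)$ classifies first-order deformations, and $T^2(R)$ contains the obstructions. For spherical varieties, attention has centered on the invariant parts of these modules, which govern the moduli schemes $\mathrm M_\Gamma$ of Alexeev and Brion~\cite{AB05}. Such a scheme parametrizes the multiplicity-free affine varieties with weight monoid~$\Gamma$, and it has a most degenerate point~$X_0$. Following work of Jansou~\cite{Ja07}, Bravi and Cupit-Foutou~\cite{BCF08}, and Bravi and Van Steirteghem~\cite{BVS16}, Avdeev and Cupit-Foutou computed in~\cite{ACFa} the invariant part of $T^1(\Bbbk[X_0])$ for all saturated~$\Gamma$. Its weights are, up to sign, spherical roots. In general $\mathrm M_\Gamma$ may be reducible or non-reduced~\cite{ACFb}. For monoids built from the colors of a spherical system, Cupit-Foutou~\cite{CF09} showed that the invariant obstructions vanish, and she based on this her proof of Luna's classification conjecture.

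Much less is known about deformations that break the symmetry. Svanes~\cite{Sv75} and Christophersen and Ilten~\cite{CI14} proved vanishing theorems for the cotangent cohomology of cones over Grassmannians, and the latter paper also treats isotropic Grassmannians. Their method uses that these singularities are isolated. Some hypothesis is needed in general, since the cones over the rational normal quartic and over the del Pezzo surface of degree six are toric and obstructed~\cite{Pi74, Al97}.

The main result of this paper is that factoriality suffices (see Theorem~\ref{thm_main}):

\smallskip
\textit{If $R$ is the algebra of regular functions on a factorial affine spherical variety, or the Cox ring of a spherical variety, then $T^2(R) = 0$.}
\smallskip

No assumption is made on the group, the rank, or the spherical roots. We deduce this from a statement on the multicone over a flag variety to which $\Spec R$ degenerates. For its coordinate ring $A$ we prove that $T^2(A) = 0$ and we determine the whole module $T^1(A)$ (see Theorem~\ref{thm_multicone}). The answer involves the same thirteen kinds of spherical roots as in~\cite{ACFa}. However, $T^1$ is not generated by its invariants in general, so it cannot be read off from the equivariant theory.

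As a first application, we obtain a structure theorem in the spirit of those of Hilbert--Burch and Buchsbaum--Eisenbud. There is a formal deformation of $R$, with an explicit finite-dimensional space of parameters, from which every infinitesimal deformation is obtained by equating the parameters to functions (see Theorem~\ref{thm_family}).

As a second application, we prove that $\QQ$-factorial spherical singularities that are smooth in codimension two are unobstructed (see Theorem~\ref{thm_Qfactorial}). The two toric cones above show that neither hypothesis can be removed.

As a third application, we prove that every $\QQ$-factorial spherical Fano variety that is smooth in codimension two is unobstructed, and that its deformations are induced by those of its Cox ring (see Theorem~\ref{thm_Fano}). This covers all $\QQ$-factorial terminal spherical Fano varieties. We bound their first-order deformations combinatorially, with equality for horospherical varieties. Earlier, rigidity was proved for regular Fano varieties by Bien and Brion~\cite{BB96}, and in the toric case by de Fernex and Hacon~\cite{dFH11} and Totaro~\cite{To12}. Pasquier and Perrin~\cite{PP10} found a non-rigid smooth spherical Fano variety. Terminal Fano threefolds are unobstructed by Sano~\cite{Sa16}, while toric Fano varieties with worse singularities can be obstructed~\cite{Pe19}.

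The proof rests on the following observation. The minimal model of $A$ is graded by a free monoid, and in each multidegree it gives a complex of homogeneous vector bundles on the flag variety. Up to a twist, this complex depends only on the negative part of the multidegree. Since $A$ is Koszul, only negative parts of size at most three matter. Size three is excluded by an argument of Gulliksen. In the smaller sizes the complex has a single cohomology bundle, which can be handled by Bott's theorem. From the theory of spherical varieties we use Luna's description of colors, but not the classification by spherical systems.

The plan is as follows. Notation is fixed in \S\,\ref{sect_notation}, and \S\,\ref{sect_basic} contains the known results that we need. The cotangent cohomology of multicones is computed in \S\,\ref{sect_multicones}. The main result and its applications are derived in~\S\,\ref{sect_applications}.

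\section{Notation and conventions}
\label{sect_notation}

$\ZZ^+$ is the set of non-negative integers;

$G$ is a simply connected semisimple algebraic group;

$B, B^-$ are opposite Borel subgroups of $G$, and $U$ is the unipotent radical of~$B$;

$\Delta^+$ and $\Pi$ are the sets of positive and simple roots;

$e_\beta$ is a root vector of weight $\beta$, and $\beta^\vee$ is the corresponding coroot;

$\varpi_\alpha$ is the fundamental weight of $\alpha \in \Pi$, and $\rho = \sum \varpi_\alpha$;

$V(\lambda)$ is the simple $G$-module of highest weight~$\lambda$;

$\cL(\eta)$ is the homogeneous line bundle on $G/B^-$, or on a partial flag variety, whose fiber at the base point has weight~$\eta$; for dominant $\eta$ its sections form~$V(\eta)$;

$X^\reg$ is the smooth locus of a variety $X$, and $\cT_X$ is its tangent sheaf.

The \textit{coordinates} of a weight $\eta$ are the numbers $\pair{\alpha}{\eta}$ with $\alpha \in \Pi$. For $\sigma \in \ZZ^+\Pi$, the set $\Supp \sigma$ consists of the simple roots occurring in~$\sigma$. The vertices of a connected Dynkin diagram are numbered as in Bourbaki, and $\varpi_i = \varpi_{\alpha_i}$.

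Let $\cD$ be a finite set. For $\mu, \nu \in \ZZ\cD$ we write $\mu \ge \nu$ if $\mu - \nu \in \ZZ^+\cD$. We write $\mu = \mu^+ - \mu^-$, where $\mu^\pm \ge 0$ have disjoint supports, and $|\mu|$ is the sum of the coefficients of~$\mu$.

A \textit{spherical variety} is one for a group $\widetilde G = G \times C$, where $C$ is a torus. This is no restriction, since every connected reductive group is a quotient of such a group. We put $\widetilde B = B \times C$. The term ``module'' refers to the action of $G$ unless a ring or another group is specified.

A \textit{deformation} is a flat deformation over a local Artinian $\Bbbk$-algebra with residue field~$\Bbbk$. It is not required to respect any group action. An object is \textit{unobstructed} if its deformations lift along all surjections of such algebras. A \textit{Fano variety} is a normal projective variety whose anticanonical divisor is $\QQ$-Cartier and ample.

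\section{Basic material}
\label{sect_basic}

\subsection{Cotangent cohomology}

Let $R$ be a finitely generated algebra, and let $\cR \to R$ be a resolution by a free graded-commutative differential algebra. For an $R$-module $M$ one sets $T^i(R, M) = H^i(\Der(\cR, M))$ and $T^i(R) = T^i(R, R)$. The modules $T^i(R)$ are finitely generated and commute with localization. If $x$ is a smooth point of $\Spec R$ with residue field $\Bbbk_x$, then $T^i(R, \Bbbk_x)$ is the tangent space for $i = 0$ and vanishes for $i > 0$. If $T^2(R) = 0$ then $R$ is unobstructed, and so are the graded deformations for any grading of~$R$.

Let $Z$ be a normal closed subvariety of a vector space~$V$. Let $Y \subset Z^\reg$ be an open subset whose complement in $Z$ has codimension at least two. Then, as in~\cite{Sc71},
\begin{equation} \label{eqn_Schlessinger}
T^1(\Bbbk[Z]) = \Ker \bigl( H^1(Y, \cT_Y) \to H^1(Y, \cO_Y \otimes V) \bigr).
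\end{equation}
For any normal variety $X$, we let $T^1(X)$ denote the space of first-order deformations. Restriction embeds it in $H^1(X^\reg, \cT_X)$.

\subsection{Multicones}
\label{subsec_multicones}

Let $(\omega_D)_{D \in \cD}$ be a finite family of dominant weights; repetitions and zeros are allowed. It defines a linear map $\omega$ from $\ZZ\cD$ to the weight lattice. For $\beta \in \Delta^+$ we put
\[
\cD(\beta) = \lbrace D \in \cD \mid \pair{\beta}{\omega_D} > 0 \rbrace = \bigcup_{\alpha \in \Supp \beta} \cD(\alpha).
\]
We set
\[
\Pi^p = \lbrace \alpha \in \Pi \mid \cD(\alpha) = \varnothing \rbrace, \qquad \Pi^a = \lbrace \alpha \in \Pi \mid \cD(\alpha) \text{ has at least two elements} \rbrace.
\]
Let $P \supset B^-$ be the parabolic subgroup corresponding to $\Pi^p$. Put $F = G/P$ and $\cL_\mu = \cL(\omega(\mu))$. The \textit{multicone} of the family is $X_0 = \Spec A$, where
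\[
A = \bigoplus_{\nu \in \ZZ^+\cD} A_\nu, \qquad A_\nu = H^0(F, \cL_\nu) = V(\omega(\nu)).
\]
Fix lowest weight vectors $v_D \in V(\omega_D)^*$. Then $X_0$ is the closure of the orbit of $x = \sum v_D$ under $G \times (\Bbbk^\times)^\cD$ in $\bigoplus V(\omega_D)^*$; see~\cite{VP72}.

\begin{theorem}[{\cite{IM94}, \cite[Theorem~3.5.3]{BK05}}] \label{thm_Koszul}
The algebra $A$, graded by $|\nu|$, is Koszul.
\end{theorem}

\begin{definition}
The family $(\omega_D)$ is \textit{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{A\arabic*}]
\item \label{A1}
Every $\alpha \in \Pi^a$ is orthogonal to $\Pi^p$, and $\cD(\alpha)$ has exactly two elements. Distinct roots in $\Pi^a$ have distinct sets~$\cD(\alpha)$.

\item \label{A2}
Every $D \in \cD$ is of one of three kinds:
\begin{itemize}
\item \textit{first kind}: $\omega_D$ is a sum, possibly empty, of distinct $\varpi_\alpha$ with $\alpha \in \Pi^a$;
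\item \textit{second kind}: $\omega_D = \varpi_\alpha$ with $\alpha \notin \Pi^a$;
\item \textit{third kind}: $\omega_D = \varpi_\alpha + \varpi_{\alpha'}$, where $\alpha, \alpha' \notin \Pi^a$ are equal or orthogonal, and both are orthogonal to~$\Pi^p$.
\end{itemize}
\end{enumerate}
\end{definition}

\subsection{Spherical varieties and their Cox rings}

Let $X$ be a spherical variety and let $\cD_X$ be the set of its $\widetilde B$-stable prime divisors. Those that are not $\widetilde G$-stable are called \textit{colors}. For $D \in \cD_X$ the sheaf $\cO_X(D)$ has a unique $G$-linearization. Let $\omega_D$ be the $B$-weight of its canonical section~$f_D$. It is zero if $D$ is not a color.

\begin{proposition} \label{prop_admissible}
The family $(\omega_D)_{D \in \cD_X}$ is admissible.
\end{proposition}

\begin{proof}
We use the results of Luna and Foschi on colors; see \cite{Lu01} and \cite[\S\,30.10 and Lemma~30.24]{Ti11}. Let $\Lambda$ be the weight lattice of~$X$. The set $\cD(\alpha)$ consists of the colors moved by the minimal parabolic subgroup of~$\alpha$, and it has at most two elements. One has $\pair{\alpha}{\omega_D} = 1$ for $D \in \cD(\alpha)$, with one exception. In the exceptional case $\cD(\alpha) = \lbrace D \rbrace$, $\omega_D = 2\varpi_\alpha$, and $2\alpha \in \Lambda$.

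The restriction of $\alpha^\vee$ to $\Lambda$ is the sum of the valuations of the colors in $\cD(\alpha)$, doubled in the exceptional case. In particular, $\Pi^p \perp \Lambda$. One has $\Pi^a \subset \Lambda$. If distinct roots $\alpha, \alpha'$ move the same color, then either both lie in $\Pi^a$, or neither does. In the latter case $\alpha \perp \alpha'$ and $\alpha + \alpha' \in \Lambda$.

These facts give all the required orthogonality relations. If distinct $\alpha, \alpha' \in \Pi^a$ had the same colors, we would get $\pair{\alpha}{\alpha'} = 2$, which is impossible. If three roots $\alpha, \alpha', \gamma \notin \Pi^a$ moved the same color, we would get $0 = \pair{\gamma}{\alpha + \alpha'} = \pair{\alpha}{\alpha + \alpha'} = 2$.
\end{proof}

When speaking of the Cox ring $\Cox(X) = \bigoplus_{[E] \in \Cl(X)} H^0(X, \cO_X(E))$, we assume as usual that all invertible regular functions on $X$ are constant. The group $G$ acts on this ring.

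\begin{proposition} \label{prop_degeneration}
Let $R = \Cox(X)$, or let $X$ be affine and factorial and $R = \Bbbk[X]$. Let $R_{\le n}$ be the sum of the simple submodules $V(\lambda) \subset R$ with $\sum_{\beta \in \Delta^+} \pair{\beta}{\lambda} \le n$. Then the associated graded algebra is $R_0 \otimes A$, where $A$ is the algebra of the family $(\omega_D)_{D \in \cD_X}$ and $R_0$ is a Laurent polynomial ring with trivial $G$-action. For Cox rings one has $R_0 = \Bbbk$.
\end{proposition}

\begin{proof}
The algebra $R^U$ is spanned by sections with $\widetilde B$-stable divisors. Each of them is a unit times a monomial in the~$f_D$. As $\widetilde B$ has an open orbit in $X$, such sections are determined up to a scalar by their class and weight. Hence $R^U$ is the polynomial ring in the $f_D$ over the span $R_0$ of the units. Now the claim is Popov's description of the horospherical contraction~\cite{Po86}.
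\end{proof}

\subsection{Bott's theorem and dominant roots}

By Bott's theorem, $H^i(G/B^-, \cL(\eta)) \ne 0$ if and only if $\eta + \rho = w(\lambda + \rho)$ for a dominant weight $\lambda$ and a Weyl group element $w$ of length~$i$. This cohomology group is then~$V(\lambda)$. The same holds for the homogeneous bundle defined by a simple module of highest weight $\eta$ over a parabolic subgroup containing~$B^-$. In particular, all higher cohomology vanishes if $\eta + \rho$ is dominant. Moreover, $H^1 \ne 0$ if and only if there are $\gamma \in \Pi$ and $m \ge 1$ such that
\begin{equation} \label{eqn_H1}
\pair{\gamma}{\eta} = -m-1 \quad \text{and} \quad \eta + m\gamma \text{ is dominant}.
\end{equation}

\begin{lemma} \label{lemma_line}
Let $\sigma \in \ZZ^+\Pi$ and let $\chi$ be a weight. Suppose that $\chi + \sigma \perp \Supp \sigma$ and $\pair{\gamma}{\chi} \ge -1$ for all $\gamma \in \Pi \setminus \Supp \sigma$. Then $H^1(G/B^-, \cL(\chi + \sigma)) = 0$.
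\end{lemma}

\begin{proof}
Assume that $\gamma$ and $m$ satisfy~(\ref{eqn_H1}) for $\eta = \chi + \sigma$. Then $\gamma \notin \Supp \sigma$ and $\pair{\gamma}{\sigma} < 0$. So $\gamma$ is adjacent to some $\delta \in \Supp \sigma$, and $\pair{\delta}{\eta + m\gamma} < 0$, a contradiction.
\end{proof}

We shall also use the list of dominant roots in the irreducible root systems:
\begin{equation} \label{eqn_dominant}
\begin{gathered}
\mathsf A_r \colon \varpi_1 + \varpi_r; \qquad \mathsf B_r\ (r \ge 3),\ \mathsf G_2 \colon \varpi_1, \varpi_2; \qquad \mathsf C_r\ (r \ge 2) \colon 2\varpi_1, \varpi_2; \\
\mathsf D_r,\ \mathsf E_6 \colon \varpi_2; \qquad \mathsf E_7 \colon \varpi_1; \qquad \mathsf E_8 \colon \varpi_8; \qquad \mathsf F_4 \colon \varpi_1, \varpi_4.
\end{gathered}
\end{equation}

\section{The cotangent cohomology of multicones}
\label{sect_multicones}

In this section $(\omega_D)_{D \in \cD}$ is an admissible family, and we keep the notation of~\S\,\ref{subsec_multicones}. The modules $T^i(A)$ are graded by $\ZZ\cD$, a derivation of degree $\mu$ being one that raises degrees by~$\mu$.

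\subsection{Statement of the main result}

Let $\overline\Sigma(G)$ be the set of all $\sigma \in \ZZ^+\Pi$ of one of the forms listed in Table~\ref{table_roots}. This set and the numbering of the rows are those of~\cite{ACFa}. In the last column, $D_i$ is an element of the second kind with weight~$\varpi_i$. In rows 2 and~3, the element $D$ is of the third kind.

\begin{table}[h]
\caption{Spherical roots and negative parts} \label{table_roots}
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & Type & $\sigma$ & $\Supp \sigma \setminus \Pi^p$ & $\mu^-$ \\ \hline
1 & $\mathsf A_1$ & $\alpha$ & $\alpha$ & $D + D'$, $\cD(\alpha) = \lbrace D, D' \rbrace$, $D \ne D'$ \\ \hline
2 & $\mathsf A_1$ & $2\alpha$ & $\alpha$ & $2D$, $\omega_D = 2\varpi_\alpha$ \\ \hline
3 & $\mathsf A_1 \times \mathsf A_1$ & $\alpha + \alpha'$ & $\alpha, \alpha'$ & $2D$, $\omega_D = \varpi_\alpha + \varpi_{\alpha'}$ \\ \hline
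4 & $\mathsf A_r$, $r \ge 2$ & $\alpha_1 + \ldots + \alpha_r$ & $\alpha_1, \alpha_r$ & $D_1 + D_r$ \\ \hline
5 & $\mathsf A_3$ & $\alpha_1 + 2\alpha_2 + \alpha_3$ & $\alpha_2$ & $2D_2$ \\ \hline
6 & $\mathsf B_r$, $r \ge 2$ & $\alpha_1 + \ldots + \alpha_r$ & $\alpha_1, \alpha_r$ & $D_1$ \\ \hline
7 & $\mathsf B_r$, $r \ge 2$ & $2\alpha_1 + \ldots + 2\alpha_r$ & $\alpha_1$ & $2D_1$ \\ \hline
8 & $\mathsf B_3$ & $\alpha_1 + 2\alpha_2 + 3\alpha_3$ & $\alpha_3$ & $2D_3$ \\ \hline
9 & $\mathsf C_r$, $r \ge 3$ & $\alpha_1 + 2\alpha_2 + \ldots + 2\alpha_{r-1} + \alpha_r$ & $\alpha_2$ or $\alpha_1, \alpha_2$ & $D_2$ \\ \hline
10 & $\mathsf D_r$, $r \ge 4$ & $2\alpha_1 + \ldots + 2\alpha_{r-2} + \alpha_{r-1} + \alpha_r$ & $\alpha_1$ & $2D_1$ \\ \hline
11 & $\mathsf F_4$ & $\alpha_1 + 2\alpha_2 + 3\alpha_3 + 2\alpha_4$ & $\alpha_4$ & $D_4$ \\ \hline
12 & $\mathsf G_2$ & $\alpha_1 + \alpha_2$ & $\alpha_1, \alpha_2$ & $D_2$ \\ \hline
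13 & $\mathsf G_2$ & $4\alpha_1 + 2\alpha_2$ & $\alpha_1$ & $2D_1$ \\ \hline
\end{tabular}
\end{table}

For $\sigma \in \overline\Sigma(G)$, let $M(\sigma)$ be the (possibly empty) set of all $\mu \in \ZZ\cD$ such that
\begin{enumerate}[label=\textup{(M\arabic*)},ref=\textup{M\arabic*}]
\item \label{M1} $\Supp \sigma \setminus \Pi^p$ and $\mu^-$ are as in Table~\ref{table_roots};
\item \label{M2} the weight $\omega(\mu) + \sigma$ is dominant and orthogonal to $\Supp \sigma$.
\end{enumerate}
By Dickson's lemma, $M(\sigma)$ has finitely many minimal elements.

\begin{theorem} \label{thm_multicone}
The following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{mc_a} $T^2(A) = 0$.
\item \label{mc_b} $T^1(A)_\mu \ne 0$ if and only if $\mu \in M(\sigma)$ for some $\sigma \in \overline\Sigma(G)$. In this case $\sigma$ is unique and $T^1(A)_\mu \simeq V(\omega(\mu) + \sigma)$.
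\item \label{mc_c} The $A$-module $T^1(A)$ is generated by the finite-dimensional submodule
\begin{equation} \label{eqn_W}
W = \bigoplus_{\sigma \in \overline\Sigma(G)} \ \bigoplus_{\mu \text{ minimal in } M(\sigma)} V(\omega(\mu) + \sigma).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The $G$-invariant part of $T^1(A)$ is given by the degrees with $\omega(\mu) = -\sigma$, in agreement with \cite{BVS16, ACFa}. Part~(\ref{mc_a}) contains the vanishing of invariant obstructions on which~\cite{CF09} relies.
\end{remark}

\begin{remark} \label{rem_adjacent}
If $\mu \in M(\sigma)$, then no root in $\Pi^p \setminus \Supp \sigma$ is adjacent to $\Supp \sigma$. Indeed, $\omega(\mu) + \sigma$ would have a negative coordinate at such a root.
\end{remark}

In \S\S\,\ref{subsec_model}--\ref{subsec_fibers} we express $T^i(A)_\mu$ through vector bundles on~$F$. Parts (\ref{mc_a}) and~(\ref{mc_b}) are then proved in three steps, according to the shape of~$\mu^-$. A fourth step gives part~(\ref{mc_c}).

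\subsection{Preliminaries for the proof of Theorem~\ref{thm_multicone}}
\label{subsec_model}

Let $\cR \to A$ be a minimal model, chosen to be $G$-equivariant and graded by $\ZZ^+\cD$. Thus $\cR$ is the free graded-commutative algebra on a $G$-module $E = \bigoplus_{\nu \ne 0} E_\nu$, its differential $d$ is decomposable, and $E_D = V(\omega_D)$.

The space $\Tor^A(\Bbbk, \Bbbk)$ is the free graded-commutative algebra on $E$ with homological degrees raised by one; see \cite[\S\,7.2]{Av98}. So Theorem~\ref{thm_Koszul} says that
\begin{equation} \label{eqn_linear}
E_\nu \text{ is concentrated in homological degree } |\nu| - 1.
\end{equation}
It follows that $dE \subset E \cdot E$. The degree $\mu$ part of $\Der(\cR, A)$ is
\begin{equation} \label{eqn_complex}
\bigoplus_{\nu \ge \mu^-} E_\nu^* \otimes A_{\mu + \nu}.
\end{equation}
Its differential maps the summand of index $\nu$ to those of indices $\nu + D$. These maps are given by $G$-invariant elements of $\Hom(E_\nu^*, E_{\nu + D}^*) \otimes A_D$.

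For $\kappa \in \ZZ^+\cD$, the same elements define a complex of homogeneous vector bundles
\[
\mathcal C(\kappa) = \bigoplus_{\nu \ge \kappa} E_\nu^* \otimes \cL_\nu
\]
on~$F$. The terms of $\mathcal C(\mu^-) \otimes \cL_\mu$ have no higher cohomology, because $\mu + \nu \ge 0$. Their global sections form the complex~(\ref{eqn_complex}). Therefore
\begin{equation} \label{eqn_hyper}
T^i(A)_\mu = \mathbb H^i(F, \mathcal C(\mu^-) \otimes \cL_\mu).
\end{equation}

Let $C(\kappa)$ be the fiber of $\mathcal C(\kappa)$ at the base point. It is a subcomplex of $C(0) = \Der(\cR, \Bbbk_x)$. Here $P$ acts on $E_\nu^*$ by the natural action twisted by the character~$\omega(\nu)$. With this convention $v_D$ has weight $0$, and $e_\beta v_D$ has weight~$\beta$. For a $P$-module $M$, we let $M[\mu]$ denote the corresponding homogeneous bundle on $F$ tensored by~$\cL_\mu$.

\subsection{The complexes $C(\kappa)$ with $|\kappa| \le 2$}
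\label{subsec_fibers}

For $D \in \cD$, let $P_D \supset P$ be the parabolic subgroup corresponding to $\Pi_D = \lbrace \alpha \in \Pi \mid \cD(\alpha) \subset \lbrace D \rbrace \rbrace$. Let $Z_D \subset V(\omega_D)^*$ be the closure of $\Bbbk^\times P_D v_D$. It is a cone over $F_D = P_D/P$. Its linear span $V_D$ is a simple module over the Levi subgroup of~$P_D$. Its tangent space $K_D$ at $v_D$ has a basis formed by $v_D$ and the vectors $e_\beta v_D$ with $\cD(\beta) = \lbrace D \rbrace$. We put $N_D = V_D/K_D$.

\begin{proposition} \label{prop_fibers}
For $|\kappa| \le 2$, the complex $C(\kappa)$ has at most one nonzero cohomology module. It is
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{f_a} $T_x X_0$ in degree $0$, if $\kappa = 0$;
\item \label{f_b} $K_D$ in degree $0$, if $\kappa = D$;
\item \label{f_c} a module $K_{DD'}$ in degree $1$, if $\kappa = D + D'$ with $D \ne D'$; the weights of $K_{DD'}$ are the roots $\beta$ with $\cD(\beta) = \lbrace D, D' \rbrace$, each taken once;
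\item \label{f_d} $N_D$ in degree $1$, if $\kappa = 2D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $J \subset \cD$, a superscript $J$ will mark the objects attached to the subfamily indexed by~$J$. The part of $\cR$ with degrees in $\ZZ^+J$ is a minimal model $\cR^J$ of~$A^J$. Hence $C^J(\kappa)$ is a quotient of~$C(\kappa)$ for $\kappa \in \ZZ^+J$. Admissibility is not used in this proof, so each assertion also applies to subfamilies.

(\ref{f_a}) The point $x$ is smooth. Note that $T_x X_0$ has a basis formed by the $v_D$ and the $e_\beta x$ with $\cD(\beta) \ne \varnothing$.

(\ref{f_b}) Put $J = \cD \setminus \lbrace D \rbrace$. There is an exact sequence $0 \to C(D) \to C(0) \to C^J(0) \to 0$. The above bases show that $T_x X_0 \to T_{x^J} X_0^J$ is surjective with kernel~$K_D$.

(\ref{f_c}) Put $J = \cD \setminus \lbrace D' \rbrace$. There is an exact sequence $0 \to C(D + D') \to C(D) \to C^J(D) \to 0$. The induced map $K_D \to K_D^J$ is an inclusion of subspaces of $V(\omega_D)^*$. Its cokernel has the stated weights.

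(\ref{f_d}) Put $J = \cD \setminus \lbrace D \rbrace$. Let $\cR' \subset \cR$ and $A' \subset A$ be the parts with degrees in $D + \ZZ^+J$. Then $\cR'$ is a semifree resolution of $A'$ over~$\cR^J$. Restricting derivations to $\cR'$ gives an exact sequence
\[
0 \to C(2D) \to C(D) \to \Hom_{\cR^J}(\cR', \Bbbk_{x^J}) \to 0.
\]
The last complex computes $\Ext_{A^J}(A', \Bbbk_{x^J})$. The module $A'$ is finitely generated and equivariant, so it is locally free on the open orbit of~$X_0^J$. Thus the higher $\Ext$ groups vanish.

The subspace $\Hom_{A^J}(A', \Bbbk_{x^J}) \subset V(\omega_D)^*$ is the linear span of the fiber of $X_0 \to X_0^J$ over~$x^J$. Over the open orbit this morphism is a homogeneous bundle. So the fiber is reduced and is the closure of the orbit of $x$ under the stabilizer of~$x^J$. This closure is $Z_D$, whose span is~$V_D$. The claim now follows from~(\ref{f_b}).
\end{proof}

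Combining this with~(\ref{eqn_hyper}), we obtain
\begin{equation} \label{eqn_Ti}
T^i(A)_\mu =
\begin{cases}
H^i(F, (T_x X_0)[\mu]) & \text{if } \mu^- = 0; \\
H^i(F, K_D[\mu]) & \text{if } \mu^- = D; \\
H^{i-1}(F, K_{DD'}[\mu]) & \text{if } \mu^- = D + D',\ D \ne D'; \\
H^{i-1}(F, N_D[\mu]) & \text{if } \mu^- = 2D.
\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm_multicone}: Step 1}

Here we treat the degrees with $\mu^- = 0$ or $|\mu^-| \ge 3$.

\begin{lemma}
If $\mu^- = 0$, then $T^1(A)_\mu = T^2(A)_\mu = 0$.
\end{lemma}

\begin{proof}
The bundle $(T_x X_0)[\mu]$ is an extension of $\cT_F \otimes \cL_\mu$ by copies of~$\cL_\mu$, and $\omega(\mu)$ is dominant. By \cite[Theorem~2.2]{Bro94}, the pullback of $\cL_\mu$ to the cotangent bundle of $F$ has no higher cohomology. Its direct image on $F$ contains $\cL_\mu$ and $\cT_F \otimes \cL_\mu$ as direct summands.
\end{proof}

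The next proof adapts Gulliksen's argument on the first Koszul homology; cf.~\cite{GL69}.

\begin{lemma}
If $|\mu^-| \ge 3$, then $T^1(A)_\mu = T^2(A)_\mu = 0$.
\end{lemma}

\begin{proof}
By~(\ref{eqn_linear}), the complex~(\ref{eqn_complex}) starts in degree $|\mu^-| - 1$. So it suffices to show that for $|\mu^-| = 3$ there is no nonzero cocycle $\vartheta \in \Hom(E_{\mu^-}, A_{\mu^+})$. Assume that there is one.

Let $J$ be the complement of the support of~$\mu^-$. The variety $X_0^J$ is embedded in $X_0$ as the zero locus of all $A_D$ with $D \notin J$. Since $A_{\mu^+} \subset A^J$, there are $e \in E_{\mu^-}$ and $y \in X_0^J$ with $\vartheta(e)(y) = 1$.

The map $\Der(\cR, \cR) \to \Der(\cR, A)$ is a surjective quasi-isomorphism. Hence $\vartheta$ lifts to a derivation $\widetilde\vartheta$ of $\cR$ that commutes with $d$ and lowers the homological degree by two. It annihilates the polynomial ring $\cR_0$ of elements of homological degree zero. So it descends to the algebra $\cR \otimes_{\cR_0} \Bbbk_y$, whose homology is $\Tor^{\cR_0}(A, \Bbbk_y)$.

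In this algebra $e$ is a cycle, because $de \in \sum_{D \notin J} E_D \cdot E_{\mu^- - D}$. Moreover, $\widetilde\vartheta(e) = 1$ there, so $\widetilde\vartheta^{\,n}(e^n) = n!$. This is nonzero in $\Tor_0 = \Bbbk$. Hence $\Tor_{2n}^{\cR_0}(A, \Bbbk_y) \ne 0$ for all $n$, which contradicts Hilbert's syzygy theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_multicone}: Step 2}

Here $\mu^- = D + D'$ with $D \ne D'$. The pullback of $K_{DD'}[\mu]$ to $G/B^-$ has a filtration with quotients $\cL(\omega(\mu) + \beta)$, where $\cD(\beta) = \lbrace D, D' \rbrace$. By~(\ref{eqn_Ti}), parts (\ref{mc_a}) and~(\ref{mc_b}) of the theorem in degree $\mu$ follow from the next statement.

\begin{proposition}
Suppose that $\cD(\beta) = \lbrace D, D' \rbrace$, and put $\eta = \omega(\mu) + \beta$. Then $H^1(G/B^-, \cL(\eta)) = 0$. The weight $\eta$ is dominant if and only if $\beta$ is in row $1$ or $4$ of Table~\textup{\ref{table_roots}} and $\mu \in M(\beta)$. In that case $\beta$ is the only weight of~$K_{DD'}$.
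\end{proposition}

\begin{proof}
\textit{Case}~1: $\Supp \beta$ contains a root $\alpha \in \Pi^a$. Then $\cD(\alpha) = \lbrace D, D' \rbrace$, and $D, D'$ are of the first kind. By (\ref{A1}) and~(\ref{A2}), any other simple root $\gamma$ with $\cD(\gamma) \subset \lbrace D, D' \rbrace$ lies in $\Pi^p$ and is orthogonal to~$\alpha$. So $\alpha$ is the only weight of $K_{DD'}$, and $\pair{\alpha}{\eta} = 0$. For every simple root $\gamma \ne \alpha$, the set $\cD(\gamma)$ contains at most one of $D, D'$. Hence $\pair{\gamma}{\omega(\mu)} \ge -1$, and Lemma~\ref{lemma_line} applies. This gives row~1.

\textit{Case}~2: $\Supp \beta \cap \Pi^a = \varnothing$. Then $D, D'$ are not of the first kind. Put $\xi = \omega_D + \omega_{D'}$ and $\Pi' = \lbrace \alpha \in \Pi \mid \cD(\alpha) \subset \lbrace D, D' \rbrace \rbrace$. The coordinates of $\xi$ vanish outside $\Pi'$, and on $\Pi'$ they are those of $-\omega(\mu)$.

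Let $\Pi''$ be the connected component of $\Pi'$ containing $\Supp \beta$. We write $\chi \succeq \chi'$ if $\chi - \chi'$ has non-negative coordinates on~$\Pi''$. The weight $\xi$ has at least two nonzero coordinates on $\Supp \beta$. So the list~(\ref{eqn_dominant}) yields the following.
\begin{enumerate}
\item[($*$)] If $\beta' \succeq \xi$ for a root $\beta' \in \ZZ\Pi''$, then $\Pi''$ has type $\mathsf A_r$ with $r \ge 2$, both $\beta'$ and $\beta$ equal its highest root, and their coordinates on $\Pi''$ are those of~$\xi$.
\end{enumerate}

If $\eta$ is dominant, then ($*$) applies to~$\beta$. Moreover, $\xi$ has no nonzero coordinates on $\Pi' \setminus \Pi''$. This gives row~4 and the uniqueness of~$\beta$. The converse holds by~(\ref{M2}).

It remains to show that~(\ref{eqn_H1}) is impossible. Assume that it holds. Then $\beta + m\gamma \succeq \xi$. Put $c = \pair{\gamma}{\xi}$. We have $c \le 1$, unless $\omega_D$ or $\omega_{D'}$ equals $2\varpi_\gamma$. In the latter case $c = 2$ and $\gamma \in \Supp \beta$.

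\textit{Subcase}~2.1: $\gamma \notin \Pi''$. Then $\beta \succeq \xi - m\gamma \succeq \xi$, and ($*$) forces $\gamma \perp \Pi''$. Hence $\pair{\gamma}{\eta} \ge -c \ge -1$, a contradiction.

\textit{Subcase}~2.2: $\gamma \in \Pi''$ and $c \le 1$. Then $\pair{\gamma}{\beta} = c - m - 1 \le -m$, so $\beta + m\gamma$ is a root. By~($*$) it equals $\beta$, a contradiction.

\textit{Subcase}~2.3: $\gamma \in \Pi''$ and $c = 2$. Then $\pair{\gamma}{\beta} = 1 - m$. The root $\beta' = s_\gamma\beta = \beta + (m-1)\gamma$ satisfies $\beta' \succeq \xi - \gamma \succeq 0$. The sum of the coordinates of $\xi - \gamma$ on $\Pi''$ is at least $1 + \sum_\delta |\pair{\delta}{\gamma}|$, where $\delta$ runs over the neighbors of $\gamma$ in~$\Pi''$. By~(\ref{eqn_dominant}), the sum for $\beta'$ is at most~$2$.

So the sum for $\beta'$ equals $2$, and $\gamma$ has a single neighbor $\delta$ in~$\Pi''$. Moreover, $\pair{\delta}{\gamma} = -1$, $\pair{\gamma}{\beta'} = 0$, and $\pair{\delta}{\beta'} > 0$. The root $\varpi_1 + \varpi_r$ of $\mathsf A_r$ is not orthogonal to an end vertex. For the root $2\varpi_1$ of $\mathsf C_r$ we get $\delta = \alpha_1$, hence $r = 2$ and $\pair{\delta}{\gamma} = -2$. Both possibilities are thus excluded.
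\end{proof}

\subsection{Proof of Theorem~\ref{thm_multicone}: Step 3}

Here $\mu^- = kD$ with $k \in \lbrace 1, 2 \rbrace$.

If $D$ is of the first kind, then $K_D = V_D = \Bbbk v_D$ and $N_D = 0$. For $k = 1$ the weight $\omega(\mu) + \rho$ is dominant. So $T^1(A)_\mu = T^2(A)_\mu = 0$ by~(\ref{eqn_Ti}).

From now on $D$ is of the second or third kind. Let $\Delta_D$ be the root system spanned by the components of $\Pi_D$ on which $\omega_D$ is nonzero. Let $\pi \colon F \to G/P_D$ be the projection. On its fiber $F_D \subset \mathbb P(V_D)$, the bundle $\cL_\mu$ restricts to $\cO(-k)$. We consider three cases. By Remark~\ref{rem_adjacent}, every $\mu \in M(\sigma)$ with $\mu^- = kD$ falls under the case in which the row of $\sigma$ is obtained below.

\subsubsection{The linear case} \label{sss_linear}

Suppose that $(\Delta_D, \omega_D)$ is $(\mathsf A_r, \varpi_1)$ or $(\mathsf C_r, \varpi_1)$, up to a diagram automorphism. Then $Z_D = K_D = V_D$. So $N_D = 0$ and we may assume that $k = 1$. The bundle $K_D[\mu]$ is the pullback of the irreducible homogeneous bundle on $G/P_D$ with highest weight $\eta = \omega(\mu) + \theta$, where $\theta$ is the highest root of~$\Delta_D$.

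On $\Delta_D$ the weight $\eta$ is the fundamental weight of one vertex~$\epsilon$. Namely, $\epsilon = \alpha_r$ in type $\mathsf A_r$ and $\epsilon = \alpha_1$ in type~$\mathsf C_r$. For a simple root $\gamma \notin \Delta_D$ we have $\pair{\gamma}{\eta} \ge \pair{\gamma}{\theta}$.

If $\eta + \rho$ is dominant, there is no higher cohomology. Otherwise $\pair{\gamma}{\eta} = -m-1$ for some simple root $\gamma \notin \Delta_D$ and $m \ge 1$. Then $\pair{\gamma}{\theta} \le -2$, so $\gamma$ is short. Either $\Delta_D$ has type $\mathsf A$ and $\gamma$ is attached to an end by a multiple edge, or $\Delta_D$ has type $\mathsf C$ and $\gamma$ is attached to~$\alpha_1$. A Dynkin diagram contains at most one such~$\gamma$.

Consider $s_\gamma(\eta + \rho) = \eta + \rho + m\gamma$. If $m = 2$, then $\Delta_D$ and $\gamma$ span~$\mathsf G_2$. This weight is then orthogonal to $\epsilon$, so all cohomology vanishes. Let $m = 1$. Every neighbor $\delta$ of $\gamma$ either lies in $\Delta_D$ or is orthogonal to it, so $\pair{\delta}{\eta} \ge 0$. Also $\pair{\delta}{\gamma} = -1$. Hence $\eta + \rho + \gamma$ is dominant.

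Thus $H^2 = 0$ in all cases. Put $\sigma = \theta + \gamma$. Then $H^1 \ne 0$ exactly when $\omega(\mu) + \sigma$ is dominant and orthogonal to~$\gamma$, and then $H^1 = V(\omega(\mu) + \sigma)$. Dominance forces $\gamma$ to be adjacent to $\epsilon$, so that $\omega(\mu) + \sigma \perp \Supp \sigma$. We obtain rows 6 and~12, and row~9 with $\alpha_1 \notin \Pi^p$.

\subsubsection{The quadric case} \label{sss_quadric}

Suppose that $D$ is of the third kind, or that $(\Delta_D, \omega_D)$ is one of
\[
(\mathsf A_3, \varpi_2), \quad (\mathsf B_r, \varpi_1), \quad (\mathsf B_3, \varpi_3), \quad (\mathsf D_r, \varpi_1), \quad (\mathsf G_2, \varpi_1),
\]
up to a diagram automorphism. For the third kind, (\ref{A2}) shows that $\Delta_D$ is $\mathsf A_1$ or $\mathsf A_1 \times \mathsf A_1$. In all these cases $F_D$ is a smooth quadric hypersurface in~$\mathbb P(V_D)$.

Let $k = 1$. The restriction of $K_D[\mu]$ to $F_D$ is the kernel of the surjection $V_D \otimes \cO \to \cO(1)$ given by the quadratic form. This map is bijective on cohomology. Hence $K_D[\mu]$ has no cohomology.

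Let $k = 2$. The module $N_D$ is one-dimensional. Its weight $\sigma$ is the difference of the highest and lowest weights of the self-dual module~$V_D$. So $\sigma$ is the element of $\ZZ\Delta_D$ whose coordinates on $\Delta_D$ are those of~$2\omega_D$. We have $N_D[\mu] = \cL(\omega(\mu) + \sigma)$, and Lemma~\ref{lemma_line} gives $T^2(A)_\mu = 0$. The module $T^1(A)_\mu$ is $V(\omega(\mu) + \sigma)$ if this weight is dominant, and zero otherwise. We obtain rows 2, 3, 5, 7, 8, 10, and~13.

\subsubsection{The remaining case}

Now $\omega_D = \varpi_\alpha$, the system $\Delta_D$ is irreducible, and the pair $(\Delta_D, \varpi_\alpha)$ is not listed in \S\S\,\ref{sss_linear}--\ref{sss_quadric}. We write $\varpi = \varpi_\alpha$. The bundle $\cO(-1)$ on $F_D$ has no cohomology, so $V_D[\mu]$ has none for $k = 2$. By~(\ref{eqn_Ti}), for both values of $k$ we get
\begin{equation} \label{eqn_both}
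T^i(A)_\mu = H^i(F, K_D[\mu]).
\end{equation}

\begin{lemma} \label{lemma_fiber}
For $i \le 2$ one has $H^i(F_D, K_D[\mu]) = 0$, except when $i = k = 1$ and $(\Delta_D, \varpi)$ is $(\mathsf C_r, \varpi_2)$ with $r \ge 3$ or $(\mathsf F_4, \varpi_4)$. In these two cases the cohomology is one-dimensional of weight $\omega(\mu) + \sigma$, where $\sigma$ is the short dominant root of~$\Delta_D$.
\end{lemma}

\begin{proof}
In this proof all weights are restricted to~$\Delta_D$. Filter $K_D$ by the coefficient of~$\alpha$. The quotients are simple $P$-modules. Suppose that one of them, of highest weight $\beta \in \Delta_D \cup \lbrace 0 \rbrace$, has cohomology in degree at most two after the twist.

Then $\beta - k\varpi + \rho = w(\lambda + \rho)$ with $\lambda$ dominant. The left-hand side has positive coordinates away from~$\alpha$. So $w$ is $1$, $s_\alpha$, or $s_\alpha s_\delta$ for a neighbor $\delta$ of~$\alpha$. In the last case put $c = -\pair{\delta}{\alpha}$. The element $\beta' = w^{-1}\beta$ is a root or zero, and
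\begin{equation} \label{eqn_beta}
\beta' =
\begin{cases}
\lambda + k\varpi & \text{if } w = 1; \\
\lambda + k\varpi - (k-1)\alpha & \text{if } w = s_\alpha; \\
\lambda + k\varpi - (k-1)\alpha + (1 - (k-1)c)\delta & \text{if } w = s_\alpha s_\delta.
\end{cases}
\end{equation}

\textit{Case}~1: $k = 2$. By~(\ref{eqn_dominant}), $w = 1$ would put us in the linear case. Put
\[
\zeta = 2\varpi - \alpha = \sum_{\gamma \ne \alpha} |\pair{\gamma}{\alpha}| \varpi_\gamma.
\]
If $w = s_\alpha$ or $c = 1$, then $\beta' = \lambda + \zeta$ is a dominant root. By~(\ref{eqn_dominant}), $\alpha$ is then one of the following vertices:
\begin{itemize}
\item an end of $\mathsf A_r$, or the middle of~$\mathsf A_3$;
\item $\alpha_1$ in $\mathsf B_r$, $\mathsf C_r$, $\mathsf D_r$, or~$\mathsf G_2$;
\item $\alpha_3$ in $\mathsf B_3$, or an end of~$\mathsf D_4$.
\end{itemize}
All of these belong to the linear or the quadric case.

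If $c = 2$, then $\Delta_D$ is not simply laced. It has rank at least three, since both vertices of $\mathsf B_2$ have been excluded. The root $\beta' = \lambda + \zeta - \delta$ is dominant. It has a positive coordinate at $\alpha$, and also at each further vertex adjacent to $\alpha$ or~$\delta$. This contradicts~(\ref{eqn_dominant}).

If $c = 3$, then $\alpha$ is the long simple root of $\mathsf G_2$ and $\beta' = \lambda + \zeta - 2\delta$. From $\pair{\alpha}{\beta'} \ge 2$ we get $\beta' = \alpha$. This contradicts $\pair{\delta}{\beta'} \ge -1$.

\textit{Case}~2: $k = 1$. Then $\lambda + \varpi$ is a root. This is clear in the first two lines of~(\ref{eqn_beta}). In the third line it equals $\beta' - \delta$, and $\pair{\delta}{\beta'} \ge 2$. Since the linear case is excluded, (\ref{eqn_dominant}) shows that $\varpi$ itself is a root. Let $\theta$ be the highest root of~$\Delta_D$. In each remaining case $\alpha$ has coefficient $2$ in $\theta$, and the quotients of $K_D$ have highest weights $0$, $\varpi - \alpha$, and~$\theta$.

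After the twist these become $-\varpi$, $-\alpha$, and $\theta - \varpi$. The first gives no cohomology. The second gives only a one-dimensional~$H^1$.

If $\varpi = \theta$, the third gives only a one-dimensional~$H^0$. But $H^0(F_D, K_D[\mu])$ is a proper submodule of the simple module $H^0(F_D, V_D \otimes \cO) = V_D$, so it vanishes. Hence the two contributions cancel.

If $\varpi$ is short, then $(\Delta_D, \varpi)$ is $(\mathsf C_r, \varpi_2)$ or $(\mathsf F_4, \varpi_4)$, as the quadric case is excluded. Here $\theta \perp \alpha$, so the third weight gives no cohomology. Before restriction to $\Delta_D$, the second weight is $\omega(\mu) + \sigma - \alpha$. Therefore $H^1$ has weight $\omega(\mu) + \sigma$.
\end{proof}

By Lemma~\ref{lemma_fiber}, the sheaves $R^i\pi_* K_D[\mu]$ with $i \le 2$ vanish, except that $R^1\pi_* K_D[\mu] = \cL(\omega(\mu) + \sigma)$ in the two exceptional cases. The Leray spectral sequence, (\ref{eqn_both}), and Lemma~\ref{lemma_line} now give $T^2(A)_\mu = 0$. They also give the stated value of $T^1(A)_\mu$. We obtain row~11, and row~9 with $\alpha_1 \in \Pi^p$.

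Parts (\ref{mc_a}) and~(\ref{mc_b}) of Theorem~\ref{thm_multicone} are proved.

\subsection{Proof of Theorem~\ref{thm_multicone}: Step 4}

Let $\mu \le \mu'$ be elements of~$M(\sigma)$. Since $T^1(A)_{\mu'}$ is simple, part~(\ref{mc_c}) will follow if $A_{\mu' - \mu} \cdot T^1(A)_\mu \ne 0$.

Let $Q \supset P$ be the parabolic subgroup corresponding to $\Pi^p \cup \Supp \sigma$, and let $\pi_Q \colon F \to G/Q$ be the projection. The complex $R\pi_{Q*}(\mathcal C(\mu^-) \otimes \cL_\mu)$ has no cohomology in degree zero. For $|\mu^-| = 2$ this follows from Proposition~\ref{prop_fibers}. For $|\mu^-| = 1$ it follows from Lemma~\ref{lemma_fiber}, or in the linear case from $\pair{\gamma}{\eta} = -2$ with $\gamma \in \Supp \sigma$.

So $T^1(A)_\mu$ is the space of sections of a homogeneous vector bundle on~$G/Q$. By~(\ref{M2}), the line bundle $\cL_{\mu' - \mu}$ comes from $G/Q$, and $T^1(A)_{\mu'}$ is the space of sections of the tensor product of the two bundles. Multiplication by a nonzero section of $\cL_{\mu' - \mu}$ is therefore injective. This completes the proof of Theorem~\ref{thm_multicone}. \qed

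\section{Applications}
\label{sect_applications}

For a spherical variety $X$, the symbols $A$, $M(\sigma)$, and $W$ refer to the family $(\omega_D)_{D \in \cD_X}$. Theorem~\ref{thm_multicone} applies to it by Proposition~\ref{prop_admissible}.

\subsection{Factorial affine spherical varieties and Cox rings}

\begin{theorem} \label{thm_main}
Let $X$ be a spherical variety. Suppose that $R = \Cox(X)$, or that $X$ is affine and factorial and $R = \Bbbk[X]$.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{main_a} $T^2(R) = 0$. In particular, $R$ is unobstructed.
\item \label{main_b} There is a $G$-equivariant map $W \to T^1(R)$ whose image generates $T^1(R)$ over~$R$.
\item \label{main_c} If $R = \Cox(X)$, then $T^1(R)$ is a quotient of $T^1(A)$ as a $\Cl(X)$-graded $G$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widetilde R = \bigoplus_{n \ge 0} R_{\le n} t^n$ be the Rees algebra of the filtration in Proposition~\ref{prop_degeneration}. It is finitely generated and flat over $\Bbbk[t]$. We have $\widetilde R/(t) = R_0 \otimes A$ and $\widetilde R[t^{-1}] = R[t^{\pm 1}]$.

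Let $\widetilde T^i$ be the cotangent cohomology of $\widetilde R$ relative to $\Bbbk[t]$. It is a finitely generated graded $\widetilde R$-module, so its grading is bounded below. Multiplication by $t$ gives an exact sequence
\[
\widetilde T^1 \xrightarrow{\,t\,} \widetilde T^1 \to R_0 \otimes T^1(A) \to \widetilde T^2 \xrightarrow{\,t\,} \widetilde T^2 \to R_0 \otimes T^2(A) = 0.
\]
Hence $\widetilde T^2 = t\widetilde T^2$, so $\widetilde T^2 = 0$. Since $\widetilde T^i[t^{-1}] = T^i(R)[t^{\pm 1}]$, we get~(\ref{main_a}).

It also follows that $\widetilde T^1/t\widetilde T^1 = R_0 \otimes T^1(A)$. Choose a $G$-equivariant linear section of this quotient map that respects all gradings. By the graded Nakayama lemma, its image generates $\widetilde T^1$ over $\Bbbk[t]$, and the image of $W$ generates $\widetilde T^1$ over~$\widetilde R$. Setting $t = 1$ gives (\ref{main_b}) and~(\ref{main_c}).
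\end{proof}

\begin{remark}
The non-invariant part of $W$ is needed. Let $G = \SL_n \times \SL_2$ with $n \ge 4$, and let
\[
X = \lbrace (v, \varphi) \in \Bbbk^n \oplus \Hom(\Bbbk^n, \Bbbk^2) \mid \varphi(v) = 0 \rbrace.
\]
This cone is spherical, and it is a factorial complete intersection. The minimal generators of its $T^1$ are the deformations $\varphi(v) = w$ with $w \in \Bbbk^2$. They form a nontrivial simple $G$-module.
\end{remark}

\subsection{A family containing all deformations}

Let $R$ be as in Theorem~\ref{thm_main}, and let $t_1, \ldots, t_r$ be linear coordinates on~$W$. The map $W \to T^1(R)$ defines a first-order deformation with parameters~$t_i$. By Theorem~\ref{thm_main}(\ref{main_a}) it extends to all orders. The inverse limit is a Noetherian algebra $\widehat R$, flat over $\Bbbk[[t_1, \ldots, t_r]]$, with $\widehat R/(t_1, \ldots, t_r) = R$. The passage from such a family to the next statement is standard; cf.~\cite{He80}.

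\begin{theorem} \label{thm_family}
Let $\Lambda$ be a local Artinian algebra with maximal ideal~$\mathfrak n$ and residue field~$\Bbbk$. Up to isomorphism, the deformations of $R$ over $\Lambda$ are exactly the algebras
\[
(\Lambda \otimes \widehat R)/(t_1 - g_1, \ldots, t_r - g_r), \qquad g_1, \ldots, g_r \in \mathfrak n \otimes \widehat R.
\]
\end{theorem}

\begin{proof}
The $t_i$ form a regular sequence in $\widehat R$, so every such algebra is a deformation of~$R$.

For the converse we use induction on the length of~$\Lambda$. Take a nonzero $j \in \mathfrak n$ with $j\mathfrak n = 0$. Modulo $j$, a given deformation $R'$ has the required form. Lifting the $g_i$ arbitrarily, we get a deformation that differs from $R'$ by an element of $T^1(R) \cdot j$.

Put $I = (t_1, \ldots, t_r) \subset \widehat R$. Replacing each $g_i$ by $g_i + jh_i$ changes this element, up to sign, by the image of $(h_i)$ under the $R$-linear map $R^r = \Hom_R(I/I^2, R) \to T^1(R)$. This map extends $W \to T^1(R)$, so it is surjective by Theorem~\ref{thm_main}(\ref{main_b}). Hence the difference can be made zero.
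\end{proof}

\begin{example}
The same proof applies to $A$ itself. Let $G = \SL_2 \times \SL_2$, with the family of weights $\varpi + \varpi'$, $\varpi$, $\varpi'$. Only row~1 contributes, and $W$ is a trivial module of dimension two. For a $2 \times 2$ matrix $M$ and vectors $u, v \in \Bbbk^2$, the family can be written as
\[
Mu = t_1 v, \qquad M^{\mathrm{adj}} v = t_2 u, \qquad \det M = t_1 t_2.
\]
These are the Pl\"ucker equations of $\mathrm{Gr}(2,5)$. So here we recover the Pfaffian form of the deformations given by the Buchsbaum--Eisenbud theorem.
\end{example}

\subsection{$\QQ$-factorial spherical varieties}

Let $X$ be a complete spherical variety. Put $R = \Cox(X)$ and $Z = \Spec R$, and let $S$ be the diagonalizable group with character group $\Cl(X)$. There are an open subset $\widehat X \subset Z$ and a good quotient $q \colon \widehat X \to X$ by~$S$. The set $Y = q^{-1}(X^\reg)$ is an $S$-torsor over $X^\reg$, and its complement in $Z$ has codimension at least two; see \cite[\S\,1.6]{ADHL}.

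A $\Cl(X)$-graded deformation of $R$ can be restricted to~$\widehat X$. Taking $S$-invariants then gives a deformation of~$X$. We denote this morphism of functors by~$\Phi$. Comparisons of this kind go back to Schlessinger~\cite{Sc71} and are studied in general by Christophersen and Kleppe~\cite{CK12}.

\begin{theorem} \label{thm_Qfactorial}
Let $X$ be a $\QQ$-factorial spherical variety that is smooth in codimension two.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{Q_a} Suppose that $X$ is complete and $H^1(X, \cO_X(D)) = 0$ for all $D \in \cD_X$. Then $\Phi$ is smooth and induces an isomorphism $T^1(R)_0 \simeq T^1(X)$. Moreover, $X$ is unobstructed.
\item \label{Q_b} Every affine open subset of $X$ is unobstructed.
\end{enumerate}
\end{theorem}

\begin{proof}
A $\QQ$-Gorenstein spherical variety is klt~\cite{Pa17}. So $\cO_X(E)$ is Cohen--Macaulay for every Weil divisor $E$, by \cite[Corollary~5.25]{KM98}. As the singular locus has codimension at least three, we get
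\begin{equation} \label{eqn_depth}
H^1(X^\reg, \cO_X(E)) = H^1(X, \cO_X(E)).
\end{equation}

(\ref{Q_a}) The variety $X$ is rational and has rational singularities, so $H^1(X, \cO_X) = H^2(X, \cO_X) = 0$. Let $\mathfrak s$ be the Lie algebra of~$S$. The Atiyah sequence of the torsor $Y$, together with~(\ref{eqn_depth}), gives an exact sequence
\[
0 \to H^1(Y, \cT_Y)^S \to H^1(X^\reg, \cT_X) \xrightarrow{\,o\,} H^2(X^\reg, \cO_X) \otimes \mathfrak s.
\]
Take $\tau \in T^1(X)$. The pairing of $o(\tau)$ with a class $[E] \in \Cl(X)$ is the obstruction to extending the line bundle $\cO(E)$ to the first-order deformation of~$X^\reg$. If $E$ is Cartier, this obstruction comes from $H^2(X, \cO_X) = 0$. The Cartier classes span $\mathfrak s^*$, so $o(\tau) = 0$. Thus $T^1(X) \subset H^1(Y, \cT_Y)^S$.

By Proposition~\ref{prop_degeneration}, $R$ is generated by the $G$-modules spanned by the~$f_D$. So $Z$ embeds in $V = \bigoplus V(\omega_D)^*$. By~(\ref{eqn_depth}) and the hypothesis,
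\[
H^1(Y, \cO_Y \otimes V)^S = \bigoplus_{D \in \cD_X} H^1(X^\reg, \cO_X(D)) \otimes V(\omega_D)^* = 0.
\]
Now~(\ref{eqn_Schlessinger}) gives $T^1(R)_0 = H^1(Y, \cT_Y)^S$. This equality factors through the tangent map of $\Phi$, which is therefore bijective.

Consider a deformation of $X$ over a small extension, and suppose that its reduction is induced by a graded deformation of~$R$. The latter lifts by Theorem~\ref{thm_main}(\ref{main_a}). Its lifts are permuted transitively by $T^1(R)_0$, and those of the deformation of $X$ by $T^1(X)$. So the lift can be chosen to induce the given deformation. Hence $\Phi$ is smooth. In particular, every deformation of $X$ comes from $R$, and so $X$ is unobstructed.

(\ref{Q_b}) Let $X' \subset X$ be an affine open subset. Embed $X$ in a complete spherical variety, and use the Cox ring of the latter to define $q$ and~$S$. Then $Z' = q^{-1}(X')$ is an affine open subset of the spectrum of that ring, so $T^2(\Bbbk[Z']) = 0$. Now repeat the proof of~(\ref{Q_a}) for $Z' \to X'$, with any embedding of $Z'$ in an $S$-module. The classes that are Cartier on $X'$ span $\mathfrak s^*$. The required cohomology groups vanish because $X'$ is affine.
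\end{proof}

\subsection{Spherical Fano varieties}

\begin{lemma} \label{lemma_Fano}
Let $X$ be a $\QQ$-factorial spherical Fano variety. Then $H^1(X, \cO_X(D)) = 0$ for all $D \in \cD_X$.
\end{lemma}

\begin{proof}
Let $p \colon X' \to X$ be a smooth projective toroidal resolution. Its $\widetilde G$-stable prime divisors have simple normal crossings. Its colors contain no orbit, so their linear systems have no base points. By~\cite{Br97}, an anticanonical divisor of $X'$ is the sum of the $\widetilde G$-stable prime divisors and of positive integer multiples $m_E E$ of all the colors.

Replace each $m_E E$ by the sum of $m_E$ general members of~$|E|$. We get an anticanonical divisor $\Theta'$ with simple normal crossings. Put $\Theta = p_*\Theta'$. Since $K_{X'} + \Theta'$ is principal, it equals $p^*(K_X + \Theta)$. Hence the pair $(X, \Theta)$ is log canonical.

By construction, $\Theta \ge D'$ for some effective divisor $D' \sim D$. As $X$ is klt, so is the pair $(X, (1 - \varepsilon)D')$ for rational $0 < \varepsilon \le 1$. The divisor
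\[
D - K_X - (1 - \varepsilon)D' \sim_\QQ -K_X + \varepsilon D
\]
is ample for small~$\varepsilon$. The claim follows from the Kawamata--Viehweg vanishing theorem \cite[Theorem~1-2-5]{KMM87}.
\end{proof}

Recall that a spherical variety is \textit{horospherical} if $U$ fixes a point of its open orbit.

\begin{theorem} \label{thm_Fano}
Let $X$ be a $\QQ$-factorial spherical Fano variety that is smooth in codimension two, for instance one with terminal singularities.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item $X$ is unobstructed, and each of its deformations is induced by a graded deformation of $\Cox(X)$.
\item \label{Fano_b} The $G$-module $T^1(X)$ is a quotient of
\[
\bigoplus_{\sigma \in \overline\Sigma(G)} \ \bigoplus_{\substack{\mu \in M(\sigma) \\ \mu \text{ a principal divisor}}} V(\omega(\mu) + \sigma).
\]
It is isomorphic to this sum if $X$ is horospherical.
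\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma_Fano}, Theorem~\ref{thm_Qfactorial}(\ref{Q_a}) applies. This gives the first assertion and the equality $T^1(X) = T^1(\Cox(X))_0$. By Theorem~\ref{thm_multicone}(\ref{mc_b}), the displayed sum is the part of $T^1(A)$ of degree zero in $\Cl(X)$. So the bound follows from Theorem~\ref{thm_main}(\ref{main_c}).

If $X$ is horospherical, then so is $\Spec \Cox(X)$, because a unipotent group that fixes a point of $X^\reg$ acts trivially on the fiber of $q$ over it. By~\cite{Po86}, the filtration of Proposition~\ref{prop_degeneration} then comes from a grading. Hence $\Cox(X) \simeq A$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\textup{\ref{thm_Fano}}, $X$ is rigid if none of the sets $M(\sigma)$ contains a principal divisor. For horospherical $X$ this condition is also necessary.
\end{corollary}

\begin{remark}
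For toric $X$ the group $G$ is trivial, and we recover the rigidity theorems of \cite{dFH11, To12} in the $\QQ$-factorial case. The horospherical $\mathsf G_2$-variety of~\cite{PP10} has $\cD_X = \lbrace D_1, D_2 \rbrace$, and its $\widetilde B$-stable principal divisors are the multiples of $D_1 - D_2$. Only row~12 with $\mu = D_1 - D_2$ contributes, which gives the one-dimensional space of deformations found there. For varieties that are not horospherical, we do not determine the kernel of the surjection in Theorem~\ref{thm_Fano}(\ref{Fano_b}).
\end{remark}

\end{document}
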